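\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{The sample complexity of stochastic optimization\\ over proximally smooth sets}
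\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many samples are needed to find a nearly stationary point of a weakly convex expected loss over a proximally smooth set. We first sharpen the guarantee of Davis, Drusvyatskiy, and Shi for the retracted model-based algorithm: its stochastic error is governed by the variance and bias of the models, in place of their Lipschitz constant. We then prove a lower bound that matches the resulting $\eps^{-4}$ rate. It holds for every estimator, including those that see each sampled loss in full, reuse samples, and compute without limit. In particular, the $\eps^{-3}$ rate of variance reduction does not extend to nonsmooth weakly convex losses.
\end{abstract}

\section{Introduction}

Many estimation tasks lead to a problem of the form
\begin{equation}\label{eq:prob}
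\min_{x\in\cX}~f(x):=\E_{\xi\sim P}[f(x,\xi)],
\end{equation}
in which neither the losses nor the constraint set are smooth or convex. We study the case where each loss is $L$-Lipschitz and \emph{$\rho$-weakly convex}, so that $f(\cdot,\xi)+\frac\rho2\|\cdot\|^2$ is convex, and where $\cX\subseteq\R^d$ is \emph{$R$-proximally smooth}, so that each point at distance less than $R$ from $\cX$ has exactly one nearest point in $\cX$. Closed convex sets ($R=\infty$) and compact $C^2$ manifolds are examples. Progress is measured by means of the Moreau envelope
\[
\cM_\lambda(x):=\min_{y\in\cX}\Big\{f(y)+\frac1{2\lambda}\|y-x\|^2\Big\}.
\]
Writing $\cP_\lambda(x)$ for the set of minimizers, the \emph{stationarity measure} is $\cC_\lambda(x):=\lambda^{-1}\dist(x,\cP_\lambda(x))$.

Davis, Drusvyatskiy, and Shi \cite[Theorem 6.1]{DDS} analyzed a family of algorithms for \eqref{eq:prob} that repeatedly minimize a random model of $f$ over an approximation of $\cX$ and then retract. For the proximal point and projected subgradient methods, their theorem gives $\E\,\cC_\lambda(x)\le\eps$ after
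\begin{equation}\label{eq:old}
O\Big(\frac{\rho_*L^2\Delta}{\eps^4}\Big)\quad\text{samples},\qquad\text{where }\rho_*:=\rho+\frac LR .
\end{equation}
Here $\Delta$ bounds the initial objective gap and $\lambda$ is of order $1/\rho_*$.

These algorithms use each sample once. For smooth losses, evaluating each sample more than once lowers the count to $O(\eps^{-3})$ \cite{Spider}, and for smooth convex losses $\widetilde O(\eps^{-2})$ samples suffice \cite{Foster}. Known lower bounds of order $\eps^{-4}$ count local queries, so they do not constrain a method that minimizes whole losses. It is therefore natural to ask how far \eqref{eq:old} can be improved. We show that $L^2$ can be replaced by the variance of the subgradients, and that beyond this only logarithmic factors can be gained.

\subsection{Convergence guarantees and their optimality}

Our first result, Theorem~\ref{thm:upper}, covers the general algorithm of \cite{DDS}. If the subgradients of the models have variance $\sigma^2$ and the mean model underestimates $f$ with slope at most $b$, then after $n$ steps
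\[
\E\big[\cC_{1/\bar\rho}(x)^2\big]\le\frac{32\bar\rho\Delta}{n}+14\sqrt{\frac{\bar\rho\Delta(\sigma^2+b^2)}{n}},
\]
where $\bar\rho$ collects the curvature constants. One may always take $\sigma=L$ and $b=2L$, which recovers the rate of \cite{DDS}. The proximal point and prox-linear models have $b=0$.

Our main result, Theorem~\ref{thm:lower}, is a lower bound for arbitrary estimators. Together the two theorems show that, for $\Delta\le L^2/\rho_*$ and small $\eps$, the dimension-free sample complexity of \eqref{eq:prob} is
\[
\widetilde\Theta\bigg(\Big(\rho+\frac LR\Big)\frac{\sigma^2\Delta}{\eps^4}\bigg),
\]
where the tilde hides a power of $\log(L/\eps)$. Both terms of $\rho+L/R$ are necessary: the first for convex sets, and the second for convex losses. The exponent $4$ is optimal for every $\Delta>0$, and it is optimal even without constraints. Table~\ref{tab} compares these bounds with the earlier ones known to us.

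\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
& Lower bound & Upper bound\\\hline
Earlier work & $\Omega(\sigma^2/\eps^2)$ \cite{Foster,Arjevani} & $O(\rho_*L^2\Delta/\eps^4)$ \cite{DD,DDS}\\
This paper & $\widetilde\Omega(\rho_*\sigma^2\Delta/\eps^4)$ & $O(\rho_*\sigma^2\Delta/\eps^4)$\\\hline
\end{tabular}
\caption{Number of samples when every sampled loss is revealed in full.}\label{tab}
\end{table}

\subsection{The idea of the lower bound}

Consider a tree of depth $T\approx\rho_*\Delta/\eps^2$ with a hidden unit vector $\theta_v$ at each internal node. Each sample carries a copy of $\theta_v$ with noise variance $m\approx\sigma^2/\eps^2$. An edge leaving $v$ names a vector $\bar z$ and a number $\kappa\ge1/40$, and it is valid if $\ip{\bar z,\theta_v}\approx\kappa$. A sample reveals its copies only along paths that look valid according to those same copies. Now, any vector computed from the data that correlates with $\theta_v$ correlates too strongly with about $m$ of the noisy copies. These samples reject the edge and reveal nothing below it. Reaching a valid leaf therefore takes about $Tm$ samples.

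The harder task is to build weakly convex losses whose mean has stationary points only at valid leaves. A landscape that branches tends to have saddle points between its branches, and an estimator could output one of them. We avoid this by placing nonnegative weights on the nodes and coupling them so that every mixture of branches can still be extended. The direction of extension comes from repeated tensor squaring, which in logarithmically many steps turns a weak bias towards $\theta_v$ into a vector concentrated on valid children of $v$.

\subsection{Related work}

\paragraph{Model-based methods.} The Moreau envelope analysis is due to Davis and Drusvyatskiy \cite{DD}. It was extended to proximally smooth sets in \cite{DDS} and to the Stiefel manifold in \cite{Stiefel}. Variance-dependent rates are known for smooth objectives \cite{GL,DD} and for the convex stochastic proximal point method \cite{AD}. Deterministic $\eps^{-2}$ rates for accurate models appear in \cite{DP,Chen}. Other refinements of the error term treat minibatches \cite{DG} and large stepsizes \cite{SGT}. Our proof of Theorem~\ref{thm:upper} follows \cite{DDS}, with an added comparison to a noiseless step.

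\paragraph{Lower bounds.} Arjevani et al.\ \cite{Arjevani} proved that $\eps^{-4}$ stochastic gradient queries are needed under bounded variance. Li and Pan \cite{LP} proved that $\rho L^2\Delta/\eps^4$ exact subgradient queries are needed for weakly convex functions; see \cite{Liu,LW} for parallel queries and large gaps. The instances in \cite{LP,Liu,LW} are deterministic, so a single sample reveals them in our model. The distinction between query and sample complexity is developed by Foster et al.\ \cite{Foster} for convex problems. Our use of a monotone chain goes back to Carmon et al.\ \cite{Carmon}.

\paragraph{Tracing and adaptivity.} The fact that an accurate estimate of a high-dimensional mean identifies the samples behind it comes from differential privacy \cite{DSSUV}. It was used to prove memorization in convex learning in \cite{Attias}. Disabling the identified samples round after round is the idea behind the lower bounds for adaptive data analysis in \cite{HU,SU}. There an adversary poses the queries one at a time. Here the estimator sees all losses at once and may output any stationary point.

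\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, $\B(x,r)$ for a closed ball, $\delta_\cX$ for the indicator function of $\cX$, and $t_+=\max\{t,0\}$. The symbols $\partial g$, $N_\cX$, and $T_\cX$ denote the regular subdifferential, the regular normal cone, and the tangent cone \cite{RW}. The following facts are standard; see \cite{CSW,RW} for the first two and \cite[Theorem 4.18]{Federer} for the third.

\begin{lemma}\label{lem:basic}
Let $g\colon\R^d\to\R$ be $\rho$-weakly convex and let $\cX$ be closed.
\begin{enumerate}
\item We have $g(y)\ge g(x)+\ip{v,y-x}-\frac\rho2\|y-x\|^2$ for all $x,y$ and $v\in\partial g(x)$.
\item If $\cX$ is $R$-proximally smooth, then $\partial(g+\delta_\cX)=\partial g+N_\cX$ on $\cX$, and $\ip{w,y-x}\le\frac{\|w\|}{2R}\|y-x\|^2$ for all $x,y\in\cX$ and $w\in N_\cX(x)$.
\item If $\dist(y-x,T_\cX(x))\le\frac1{2R}\|y-x\|^2$ for all $x,y\in\cX$, then $\cX$ is $R$-proximally smooth.
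\end{enumerate}
\end{lemma}

For weakly convex functions with a common local Lipschitz constant, the subdifferential commutes with sums and expectations \cite[Theorem 2.7.2]{Clarke}. We call $x\in\cX$ \emph{$\eps$-critical} if $\dist(0,\partial(f+\delta_\cX)(x))\le\eps$. By first-order optimality, a point with $\cC_\lambda(x)\le\eps$ lies within distance $\lambda\eps$ of an $\eps$-critical point.

\section{Variance-dependent guarantees for the retracted algorithm}

The algorithm of \cite{DDS} uses models $f_x(\cdot,\xi)\colon\R^d\to\R$, closed sets $\cX_x$, and retractions $\cR_x\colon\cX_x\to\cX$, all indexed by $x\in\cX$ and assumed measurable. Given $x_0\in\cX$ and $\beta>0$, it draws independent $\xi_t\sim P$ and sets
\begin{equation}\label{eq:alg}
\tilde x_t\in\argmin_{y\in\cX_{x_t}}\Big\{f_{x_t}(y,\xi_t)+\frac\beta2\|y-x_t\|^2\Big\},\qquad x_{t+1}=\cR_{x_t}(\tilde x_t).
\end{equation}
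We denote the mean model by $f_x(y):=\E f_x(y,\xi)$.

\begin{assumption}\label{ass}
The following hold for every $x\in\cX$.
\begin{enumerate}
\item[(A1)] \textbf{(Objective)} $f$ is $L$-Lipschitz on the closed set $\cX$, and $f(x_0)-\inf_\cX f\le\Delta$.
\item[(A2)] \textbf{(Sets)} $\cX_x$ is $R$-proximally smooth. For $y\in\B(x,r)$ we have $\dist(y,\cX_x)\le\frac{\tau_1}2\|y-x\|^2$ if $y\in\cX$, and $\|y-\cR_x(y)\|\le\frac{\tau_2}2\|y-x\|^2$ if $y\in\cX_x$.
\item[(A3)] \textbf{(Models)} The functions $f_x(\cdot,\xi)$ are $\eta$-weakly convex, and $L$-Lipschitz on a common neighborhood of $\cX_x$. Moreover $f_x(x)=f(x)$, and $f_x(y)\le f(y)+\frac\mu2\|y-x\|^2$ for $y\in\cX$.
\item[(A4)] \textbf{(Variance)} For $y\in\cX_x$ and $v\in\partial f_x(y)$, there is a selection $G(\xi)\in\partial f_x(y,\xi)$ with $\E G=v$ and $\E\|G-v\|^2\le\sigma^2$.
\item[(A5)] \textbf{(Bias)} $f(\cR_x(y))\le f_x(y)+b\|y-x\|+\frac{\mu+L\tau_2}2\|y-x\|^2$ for $y\in\cX_x\cap\B(x,r)$.
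\end{enumerate}
\end{assumption}

Conditions (A1)--(A3) describe the setting of \cite{DDS}. The last two conditions only name constants. Indeed, (A4) always holds with $\sigma=L$. Condition (A5) always holds with $b=2L$, because $f(\cR_x(y))\le f(x)+L\|\cR_x(y)-x\|$ and $f(x)\le f_x(y)+L\|y-x\|$. It holds with $b=0$ if $f$ is $L$-Lipschitz on $\R^d$ and $|f_x(y)-f(y)|\le\frac\mu2\|y-x\|^2$, as is the case for proximal point and prox-linear models.

\begin{theorem}[Convergence guarantees]\label{thm:upper}
Under Assumption~\ref{ass}, fix a positive real
\[
\bar\rho\ge2(\eta+\mu)+L\Big(\frac{24}R+6\tau_1+6\tau_2+\frac2r\Big)
\]
and let $\beta\ge8\bar\rho$. If $t^*$ is uniform on $\{0,\dots,n-1\}$, then the iterates \eqref{eq:alg} satisfy
\[
\E\big[\cC_{1/\bar\rho}(x_{t^*})^2\big]\le\frac{4\beta\Delta}n+\frac{10\bar\rho(\sigma^2+b^2)}\beta .
\]
For $\beta=8\bar\rho+\sqrt{\bar\rho n(\sigma^2+b^2)/\Delta}$, the right side is at most $32\bar\rho\Delta/n+14\sqrt{\bar\rho\Delta(\sigma^2+b^2)/n}$.
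\end{theorem}

\subsection{Proof of Theorem~\ref{thm:upper}}

Set $\gamma:=\eta+12L/R$, and note that $\gamma+\mu+3L\tau_1\le\bar\rho/2\le\beta/16$. We use the following observation three times: if $g$ is $L$-Lipschitz on a set containing $x$, then every minimizer of $g+\frac\alpha2\|\cdot-x\|^2$ over that set lies in $\B(x,2L/\alpha)$. Condition (A2) gives $x\in\cX_x$. The first lemma contains the new step.

\begin{lemma}[Value of the subproblem]\label{lem:value}
For every $x\in\cX$,
\[
\E\min_{y\in\cX_x}\Big\{f_x(y,\xi)+\frac\beta4\|y-x\|^2\Big\}\ge\cM_{1/\bar\rho}(x)-\frac{2(\sigma^2+b^2)}\beta .
\]
\end{lemma}

\begin{proof}
Let $\bar x$ minimize $f_x+\frac\beta4\|\cdot-x\|^2$ over $\cX_x$, and put $t:=\|\bar x-x\|\le4L/\beta\le r$. Then $\frac\beta2(x-\bar x)=v+w$ with $v\in\partial f_x(\bar x)$, $w\in N_{\cX_x}(\bar x)$, and $\|w\|\le3L$. Choose $G$ for $v$ as in (A4). For $y\in\cX_x$, Lemma~\ref{lem:basic} gives
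\[
f_x(y,\xi)+\frac\beta4\|y-x\|^2\ge f_x(\bar x,\xi)+\frac\beta4t^2+\ip{G-v,y-\bar x}+\Big(\frac\beta4-\frac\gamma2\Big)\|y-\bar x\|^2 .
\]
Since $\frac\beta4-\frac\gamma2\ge\frac\beta8$, the last two terms sum to at least $-2\|G-v\|^2/\beta$. The expected minimum is thus at least $f_x(\bar x)+\frac\beta4t^2-2\sigma^2/\beta$.

The point $z:=\cR_x(\bar x)$ satisfies $\|z-x\|\le t+\frac{\tau_2}2t^2\le\frac{25}{24}t$. By (A5) and $\mu+L\tau_2\le\bar\rho/2$,
\[
\cM_{1/\bar\rho}(x)\le f(z)+\frac{\bar\rho}2\|z-x\|^2\le f_x(\bar x)+bt+\bar\rho t^2\le f_x(\bar x)+\frac\beta4t^2+\frac{2b^2}\beta .\qedhere
\]
\end{proof}

\begin{lemma}[One-step improvement]\label{lem:step}
Let $\tilde x$ and $x^+$ result from one step of \eqref{eq:alg} at $x\in\cX$, and let $\hat x\in\cP_{1/\bar\rho}(x)$. Then
\[
\E\|\hat x-x^+\|^2\le\Big(1-\frac{\bar\rho}{2\beta}\Big)\|\hat x-x\|^2+\frac{5(\sigma^2+b^2)}{\beta^2}.
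\]
\end{lemma}

\begin{proof}
We have $\|\hat x-x\|\le2L/\bar\rho\le r$ and $\|\tilde x-x\|\le L/(4\bar\rho)$. Write $\beta(x-\tilde x)=v+w$ with $v\in\partial f_x(\tilde x,\xi)$, $w\in N_{\cX_x}(\tilde x)$, and $\|w\|\le3L$. A nearest point $y\in\cX_x$ to $\hat x$ satisfies $\|y-\tilde x\|\le2\|\hat x-\tilde x\|$, so
\[
\ip{w,\hat x-\tilde x}=\ip{w,\hat x-y}+\ip{w,y-\tilde x}\le\frac{3L\tau_1}2\|\hat x-x\|^2+\frac{6L}R\|\hat x-\tilde x\|^2 .
\]
Combining this with the subgradient inequality gives the three-point inequality
\begin{equation}\label{eq:three}
\frac{\beta-\gamma}2\|\hat x-\tilde x\|^2\le f_x(\hat x,\xi)+\frac{\beta+3L\tau_1}2\|\hat x-x\|^2-f_x(\tilde x,\xi)-\frac\beta2\|\tilde x-x\|^2 .
\end{equation}
The retraction error $e:=\|x^+-\tilde x\|\le\frac{\tau_2}2\|\tilde x-x\|^2$ is at most $L/(4\bar\rho)$. Hence
\[
\|\hat x-x^+\|^2-\|\hat x-\tilde x\|^2\le e\big(2\|\hat x-\tilde x\|+e\big)\le\frac{5L}{\bar\rho}\,e\le\frac12\|\tilde x-x\|^2 .
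\]
So \eqref{eq:three} remains true with $x^+$ in place of $\tilde x$ on the left and $\beta/4$ in place of the last coefficient. Taking expectations and using (A3), Lemma~\ref{lem:value}, and $\cM_{1/\bar\rho}(x)=f(\hat x)+\frac{\bar\rho}2\|\hat x-x\|^2$, we obtain
\[
\frac{\beta-\gamma}2\,\E\|\hat x-x^+\|^2\le\frac{\beta+\mu+3L\tau_1-\bar\rho}2\|\hat x-x\|^2+\frac{2(\sigma^2+b^2)}\beta .
\]
The claim follows from $\gamma+\mu+3L\tau_1\le\bar\rho/2\le\beta/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $\cM_{1/\bar\rho}(x^+)\le f(\hat x)+\frac{\bar\rho}2\|\hat x-x^+\|^2$, Lemma~\ref{lem:step} yields
\[
\E\,\cM_{1/\bar\rho}(x_{t+1})\le\E\,\cM_{1/\bar\rho}(x_t)-\frac1{4\beta}\E\big[\cC_{1/\bar\rho}(x_t)^2\big]+\frac{5\bar\rho(\sigma^2+b^2)}{2\beta^2}.
\]
Sum over $t<n$ and use $\inf_\cX f\le\cM_{1/\bar\rho}\le f$ on $\cX$.
\end{proof}

\section{Main result}

We now allow arbitrary procedures.

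\begin{definition}[Problem class]
The class $\mathfrak P(\rho,R,L,\sigma,\Delta)$ consists of the problems \eqref{eq:prob}, in any dimension and with a given point $x_0\in\cX$, for which:
\begin{enumerate}
\item $\cX$ is closed and $R$-proximally smooth, and $f(x_0)-\inf_\cX f\le\Delta$;
\item the losses are $\rho$-weakly convex on $\R^d$ and $L$-Lipschitz on a common neighborhood of $\cX$;
\item for $x\in\cX$, each $v\in\partial f(x)$ is the mean of a selection $G(\xi)\in\partial f(x,\xi)$ with $\E\|G-v\|^2\le\sigma^2$.
\end{enumerate}
An \emph{$n$-sample estimator} is a measurable, possibly randomized, rule that receives $\cX$, $x_0$, and the functions $f(\cdot,\xi_1),\dots,f(\cdot,\xi_n)$ for independent $\xi_j\sim P$, and returns a point.
\end{definition}

\begin{theorem}[Sample complexity]\label{thm:lower}
There is an absolute constant $C\ge3$ with the following property. Let $\rho\ge0$, $R\in(0,\infty]$, and $0<\sigma\le L$. Suppose that $\rho_*:=\rho+L/R>0$ and $\Delta\le L^2/\rho_*$, and that $\eps\in(0,L/C]$ satisfies
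\[
C\eps^2\log^9(L/\eps)\le\min\{\sigma^2,\rho_*\Delta\}.
\]
\begin{enumerate}
\item \textbf{(Upper bound)} If $n\ge C\rho_*\sigma^2\Delta/\eps^4$, then on every problem in $\mathfrak P(\rho,R,L,\sigma,\Delta)$ the stochastic proximal point method with $n$ samples returns $x$ with $\cC_{1/(24\rho_*)}(x)\le\eps$ with probability at least $1/2$.
\item \textbf{(Lower bound)} If
\[
n\le\frac{\rho_*\sigma^2\Delta}{C\eps^4\log^{18}(L/\eps)},
\]
then for every $n$-sample estimator there is a problem in $\mathfrak P(\rho,R,L,\sigma,\Delta)$ on which, with probability at least $1-\eps/L$, the output $x$ is farther than $\eps/\rho_*$ from every $\eps$-critical point. In that event $\cC_\lambda(x)>\eps$ for all $\lambda\le1/\rho_*$.
\end{enumerate}
\end{theorem}

The upper bound follows from Markov's inequality and Theorem~\ref{thm:upper}, applied with $f_x(\cdot,\xi)=f(\cdot,\xi)$, $\cX_x=\cX$, $\cR_x=\mathrm{Id}$, and $\bar\rho=24\rho_*$. In this case $\eta=\rho$, $r=\infty$, and $\mu=\tau_1=\tau_2=b=0$. The class grows with $\Delta$, so for larger gaps the lower bound holds with $L^2/\rho_*$ in place of $\Delta$. The next two sections prove the lower bound.

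\section{The hard instance}\label{sec:hard}

Fix an integer $M$ larger than a suitable absolute constant, a real $m\in[1,M]$, and an integer $T\in[1,M]$. Define
\begin{gather*}
N:=M^{10},\qquad\omega:=M^{-3},\qquad\ell:=\lceil\log_2(2000(N+1))\rceil,\\
\delta:=\frac1{4\ell+4},\qquad\alpha_l:=\frac12-l\delta,\qquad\Lambda:=1000\ell^2,\qquad\eps_0:=10^{-4}\ell^{-5/2}.
\end{gather*}
Thus $\ell=\Theta(\log M)$ and $\alpha_{\ell+1}=1/4$. All constants hidden in $O(\cdot)$ are absolute. A sample is a uniformly random index $i\in\{1,\dots,N\}$, and $\E_i$ denotes the average over $i$.

\subsection{Cones of product vectors}

Let $Z_0:=\{\pm1\}^{N+1}$ and $Z_l:=(Z_0)^{2^l}$, so that $Z_{l+1}=Z_l\times Z_l$. For a string $z\in Z_l$, let $\bar z\in\R^{N+1}$ be the average of its $2^l$ letters. For an odd function $h\colon Z_0\to\{-1,0,1\}$, define
\[
\psi_h:=|Z_0|^{-1/2}\Big(1+\frac h4\Big)\in\R_+^{Z_0},\qquad\nu_h:=\E[h(s)s]\in\R^{N+1},
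\]
where $s$ is uniform on $Z_0$. Bessel's inequality gives $\|\nu_h\|\le1$, and $\psi_0$ is a unit vector. For a list $H=(h_1,\dots,h_{2^l})$ of such functions, put
\[
\psi_H:=\psi_{h_1}\otimes\dots\otimes\psi_{h_{2^l}}\in\R_+^{Z_l},\qquad\nu_H:=2^{-l}\sum_j\nu_{h_j}.
\]
Let $\cK_l$ be the polyhedral cone of pairs of functions $y\colon Z_l\to\R$ and $w\colon Z_l\to\R^{N+1}$ of the form
\[
y(z)=\sum_H\lambda_H\psi_H(z),\qquad w(z)=\sum_H\lambda_H\psi_H(z)\nu_H,\qquad\lambda_H\ge0 .
\]
Such pairs satisfy $\|w(z)\|\le y(z)$. Let $\cK_l(\theta,\alpha)$ be the subcone that uses only lists with $\ip{\nu_H,\theta}\ge\alpha$. Its elements satisfy $\alpha y(z)\le\ip{w(z),\theta}$ for all $z$.

\begin{lemma}[Amplification]\label{lem:cone}
Let $\theta\in\R^{N+1}$ be a unit vector and let $\alpha\in[1/4,1/2]$.
\begin{enumerate}
\item[(a)] Some $(y,w)\in\cK_0(\theta,1/2)$ has $\|y\|=1$ and $\ip{y,\psi_0}\ge1/2$.
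\item[(b)] If $(y,w)\in\cK_l(\theta,\alpha)$, then $(y\otimes y,w')\in\cK_{l+1}(\theta,\alpha)$ for some $w'$.
\item[(c)] If $(y,w)\in\cK_l$ and $\|(\alpha y-\ip{w,\theta})_+\|\le\frac\delta2\|y\|$, then some $(y',w')\in\cK_l(\theta,\alpha-\delta)$ has $y'\le y$ pointwise and $\|y'\|\ge\frac\delta2\|y\|$.
\item[(d)] If $(y,w)\in\cK_\ell(\theta,1/4)$, then the strings with $\|\bar z\|\le1$ and $\ip{\bar z,\theta}\ge1/20$ carry at least half of $\|y\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $h(s)=\operatorname{sign}\ip{\theta,s}$. Since $\E\ip{\theta,s}^2=1$ and $\E\ip{\theta,s}^4\le3$, H\"older's inequality gives $\ip{\nu_h,\theta}=\E|\ip{\theta,s}|\ge1/\sqrt3$. Also $\ip{\psi_h,\psi_0}=1$ and $\|\psi_h\|\le2$. Now normalize.

(b) We have $\psi_H\otimes\psi_{H'}=\psi_{(H,H')}$ and $\nu_{(H,H')}=(\nu_H+\nu_{H'})/2$.

(c) Fix a representation of $(y,w)$, and let $(y',w')$ collect the terms with $\ip{\nu_H,\theta}\ge\alpha-\delta$. Pointwise,
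\[
\alpha y-\ip{w,\theta}\ge\delta(y-y')-(1-\alpha)y'\ge\delta y-y'.
\]
Hence $\delta\|y\|\le\|y'\|+\|(\alpha y-\ip{w,\theta})_+\|$.

(d) The probability distribution proportional to $y^2$ is a mixture of distributions proportional to $\psi_H\psi_{H'}$, where $\ip{\nu_H,\theta}$ and $\ip{\nu_{H'},\theta}$ are at least $1/4$. Under any one of these the letters are independent. By oddness, the $j$th letter has mean $(\nu_{h_j}+\nu_{h_j'})/(4c_j)$, where $c_j=1+\E[h_jh_j']/16$. Since $|1/c_j-1|\le1/15$, the mean of $\bar z$ is within $1/30$ of $u:=(\nu_H+\nu_{H'})/4$. Moreover $\E\|\bar z-\E\bar z\|^2\le(N+1)/2^\ell\le1/2000$. By Chebyshev's inequality, $\|\bar z-u\|\le1/15$ with probability at least $1/2$. Finally, $\|u\|\le1/2$ and $\ip{u,\theta}\ge1/8\ge1/15+1/20$.
\end{proof}

\subsection{A tree with hidden vectors}

Consider the rooted tree of depth $T$ in which the children of an internal node $v$ are the triples
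\[
(v,z,\kappa),\qquad z\in Z_\ell,\quad\|\bar z\|\le1,\quad\kappa\in\omega\mathbb Z\cap[1/40,2].
\]
Independently for each internal node $v$, draw a Haar-distributed orthonormal basis $\theta_v,e_{1,v},\dots,e_{N,v}$ of $\R^{N+1}$, and set
\[
g_{i,v}:=\theta_v+\sqrt m\,e_{i,v}.
\]
These bases specify the instance. The \emph{defect} $D_v$ of a node is the largest value of $|\ip{\bar z,\theta_u}-\kappa|/\omega$ over the edges $u\to(u,z,\kappa)$ on the path from the root to $v$. The root has defect zero. Define $D_{i,v}$ in the same way with $g_{i,u}$ in place of $\theta_u$. A leaf is \emph{valid} if $D_v\le3T+1$, and sample $i$ \emph{sees} a node if $D_{i,v}\le3T+1$. The \emph{view} of sample $i$ consists of the internal nodes that it sees, together with the vectors $g_{i,v}$ at those nodes.

For every choice of the bases, Bessel's inequality gives the first estimate below, and summing over the edges of a path gives the second:
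\begin{equation}\label{eq:bessel}
\E_i\ip{u,g_{i,v}-\theta_v}^2\le M^{-9}\|u\|^2\quad(u\in\R^{N+1}),\qquad\E_i(D_{i,v}-D_v)^2\le M^{-2}.
\end{equation}
So at any fixed node almost all samples agree with the truth. The next lemma exploits the failure of this property at nodes chosen from the data.

\begin{lemma}[Valid leaves are hard to find]\label{lem:leaf}
Fix a set $I$ of $n<Tm/12800$ indices. Any rule that selects a leaf from the views of the samples in $I$ selects a valid leaf with probability at most $2M^{-3}$ over the bases.
\end{lemma}

\begin{proof}
Let $J_v\subseteq I$ be the set of samples that see $v$. It depends only on the bases at the proper ancestors of $v$. Since $\ip{\theta_v,g_{i,v}}=1$ and $\ip{g_{i,v},g_{j,v}}=1+m\mathbf 1_{i=j}$, the projection of $\theta_v$ onto $V_v:=\operatorname{span}\{g_{i,v}:i\in J_v\}$ is
\[
\hat\theta_v=\frac1{m+|J_v|}\sum_{i\in J_v}g_{i,v}.
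\]
The views are determined by the bases at nodes other than $v$ and by $(g_{i,v})_{i\in J_v}$. Conditionally on these, $\theta_v-\hat\theta_v$ has a rotation-invariant law in $V_v^\perp$. This space has dimension at least $N/2$, and $\|\theta_v-\hat\theta_v\|\le1$. Therefore, conditionally on the views, each edge $v\to(v,z,\kappa)$ on the selected path satisfies
\begin{equation}\label{eq:post}
|\ip{\bar z,\theta_v-\hat\theta_v}|\le\omega
\end{equation}
except with probability $2/(N\omega^2)=2M^{-4}$. So \eqref{eq:post} holds along the whole path except with probability $2M^{-3}$.

Suppose that it does, and that the leaf is valid. Consider an edge $v\to v'=(v,z,\kappa)$ of the path. Then $J_{v'}\subseteq J_v$ and $\ip{\bar z,\hat\theta_v}\ge\kappa-(3T+2)\omega$, while $\ip{\bar z,g_{i,v}}\le\kappa+(3T+1)\omega$ for $i\in J_{v'}$. Consequently,
\[
\sum_{i\in J_v\setminus J_{v'}}\ip{\bar z,g_{i,v}}=(m+|J_v|)\ip{\bar z,\hat\theta_v}-\sum_{i\in J_{v'}}\ip{\bar z,g_{i,v}}\ge m\kappa-(6T+3)(m+n)\omega\ge\frac m{80}.
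\]
The last step uses $\kappa\ge1/40$ and $(6T+3)(m+n)\omega\le18m/M$. With $q:=|J_v\setminus J_{v'}|$, the left side is at most $\sqrt{q^2+mq}$ by the Cauchy--Schwarz inequality. Hence $q\ge m/12800$. Summing over the $T$ edges gives $n\ge Tm/12800$, a contradiction.
\end{proof}

\subsection{The constraint set and the losses}

The decision variable is $x=(a,p,o,y,w)$. It has a \emph{memory} coordinate $a_v$ for every node, a \emph{pointer} coordinate $p_v$ for every internal node, and an \emph{output} coordinate $o_v$ for every node other than the root. Missing coordinates are read as zero. It also has a pair $(y_{v,l},w_{v,l})$ for every internal node $v$ and $l=0,\dots,\ell$. We write $a^k$ and $p^k$ for restrictions to depth $k$, $p_S$ for the restriction to a set $S$, and $o^v$ for the restriction of $o$ to the children of $v$. The set $\cX$ is defined by
\begin{gather*}
a,p,o\ge0,\qquad a_{\rm root}=1,\qquad\|a^k\|\le1,\qquad\|p\|\le1,\\
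(y_{v,l},w_{v,l})\in\cK_l,\qquad\|y_{v,l}\|\le p_v,\qquad\|o^v\|\le p_v,
\end{gather*}
for all $k,v,l$. It is compact, convex, and independent of the bases. On $\cX$ we have $\|o\|\le1$, $\|a\|\le2\sqrt T$, and $\|x\|=O(\sqrt{\ell T})$. The point $x_0$ has $a_{\rm root}=1$ and all other coordinates zero.

The loss of sample $i$ is
\[
\varphi_i:=A_i+E+Q_i+\Lambda\|\Gamma_i\|,
\]
and the objective is $\varphi:=\E_i\varphi_i$. We now define the four terms.

The first term rewards passing weight along the cycle $a\to p\to y_{\cdot,0}\to\dots\to y_{\cdot,\ell}\to o\to a$, which descends one level of the tree:
\[
A_i:=-\ip{p+o,a}-\sum_{v\text{ internal}}\bigg[\ell p_v^2+p_v\ip{\psi_0,y_{v,0}}+\sum_{l=1}^{\ell}\frac{\ip{y_{v,l},\,y_{v,l-1}\otimes y_{v,l-1}}}{p_v}+B_{i,v}\bigg].
\]
The quotients are zero when $p_v=0$. We set $B_{i,v}:=0$ if $i$ does not see $v$. Otherwise,
\[
B_{i,v}:=\sum_zy_{v,\ell}(z)\,o_{(v,z,\kappa_{i,v}(z))},\qquad\kappa_{i,v}(z):=\omega\lfloor\ip{\bar z,g_{i,v}}/\omega\rfloor,
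\]
where the sum runs over those $z$ for which the triple is a node.

The second term removes the pointer from a level once the memory at the next level is full:
\[
E:=5\ell\sum_{k=0}^{T-1}\chi\big(\|a^{k+1}\|^2\big)\big(\|p^k\|-1\big),\qquad\chi(t):=(2t-1)_+^2 .
\]

The third term penalizes weight on nodes of large defect. With $c_{i,v}(t):=\min\{1,(D_{i,v}-t)_+\}$, let
\[
Q_i:=\Lambda\sum_{k=0}^T\ \sum_{v\text{ of depth }k}\Big[c_{i,v}(3k)\,a_v^2+\sqrt T\,c_{i,v}(3k+1)\,p_v^2+\sqrt T\,c_{i,v}(3k-1)\,o_v^2\Big].
\]
We call $3k$, $3k+1$, and $3k-1$ the \emph{thresholds} of these coordinates. The threshold increases by one at each of the steps $a\to p\to o\to a$.

The last term aligns the pairs $(y_{v,l},w_{v,l})$ with $\theta_v$. The vector $\Gamma_i$ has the entries
\[
\big(\alpha_l\,y_{v,l}(z)-\ip{w_{v,l}(z),g_{i,v}}\big)_+,
\]
indexed by the internal nodes $v$ that $i$ sees, by $l=0,\dots,\ell$, and by $z\in Z_l$.

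\begin{lemma}[Regularity]\label{lem:reg}
The losses $\varphi_i$ extend from $\cX$ to the whole space in such a way that $\varphi_i$ is determined by the view of sample $i$ and, for every choice of the bases, the problem lies in
\[
\mathfrak P\big(C_0\ell,\ \infty,\ C_0\ell^2\sqrt{m+T},\ C_0\ell^2\sqrt m,\ C_0\ell T\big).
\]
Here $C_0\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
Consider $\ip{y',y\otimes y}/p$ on the region $\|y\|,\|y'\|\le p$, $p>0$. The numerator and its first two derivatives have norms $O(p^3)$, $O(p^2)$, and $O(p)$. So the quotient has gradient $O(p)$ and Hessian $O(1)$. Different nodes use disjoint variables. Hence the first three terms of the brackets in $A_i$ together contribute an $O(\ell)$-Lipschitz, $O(\ell)$-weakly convex function on $\cX$; points with $p_v=0$ are covered by continuity.

The $k$th term of $E$ is the maximum over $\|u\|\le1$ of the functions $5\ell\chi(\|a^{k+1}\|^2)(\ip{u,p^k}-1)$. On $\cX$, their gradients are of size $O(\ell)$ and are $O(\ell)$-Lipschitz. Different $k$ use disjoint variables, so $E$ is $O(\ell)$-weakly convex and $O(\ell\sqrt T)$-Lipschitz on $\cX$.

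Let $g$ be the sum of the terms considered so far. It depends neither on $i$ nor on the bases. For some $\rho'=O(\ell)$ and $L'=O(\ell^2\sqrt T)$, the function $g+\frac{\rho'}2\|\cdot\|^2$ is convex and $L'$-Lipschitz on $\cX$. Extend $g$ by
\[
x\mapsto\min_{x'\in\cX}\Big\{g(x')+\frac{\rho'}2\|x'\|^2+L'\|x-x'\|\Big\}-\frac{\rho'}2\|x\|^2 .
\]
The extension is $\rho'$-weakly convex, and it is $O(\ell^2\sqrt T)$-Lipschitz within distance one of $\cX$.

The remaining terms are already defined everywhere. The bilinear forms $\ip{p+o,a}$ and $\sum_vB_{i,v}$ have norm $O(1)$. The quadratic $Q_i$ is convex, with gradient $O(\Lambda\sqrt T)$ within distance one of $\cX$. The function $\|\Gamma_i\|$ is convex and $2\sqrt m$-Lipschitz. This gives the weak convexity and Lipschitz constants.

By the sum rule, any subgradient of $\varphi$ at $x\in\cX$ is a mean of subgradients of the $\varphi_i$ that share the same contribution from $g-\ip{p+o,a}$. The terms $\sum_vB_{i,v}$ and $\Lambda\|\Gamma_i\|$ contribute vectors of norm $O(\Lambda\sqrt m)$. By \eqref{eq:bessel}, each $c_{i,v}(t)$ has variance at most $M^{-2}$, so $\nabla Q_i(x)$ has variance $O(\Lambda^2T/M^2)$. This gives the variance bound. The gap bound follows from $\varphi(x_0)=0$ and $\varphi\ge-4\sqrt T-(2\ell+2)-5\ell T$ on $\cX$.

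Finally, $B_{i,v}$ and $\Gamma_i$ use only the view of $i$. If $i$ sees the parent of $v$, then the view determines $D_{i,v}$. If not, then $c_{i,v}(t)=1$ for every threshold in use, since these are at most $3T$.
\end{proof}

\section{Critical points of the hard instance}

It remains to show that $\varphi$ has no critical points other than those that encode valid leaves. Call $u$ a \emph{feasible direction} at $x$ if $x+tu\in\cX$ for all small $t>0$.

\begin{proposition}[No spurious critical points]\label{prop:crit}
Fix any choice of the bases. Suppose that $x\in\cX$ satisfies
\begin{equation}\label{eq:crit}
\varphi'(x;u)\ge-\eps_0\|u\|\qquad\text{for all feasible directions }u.
\end{equation}
Then $\|a^T\|^2>1/2$, and the restriction of $a^T$ to the invalid leaves has norm at most $1/20$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:crit}}

Call a coordinate of $a$, $p$, or $o$ with node $v$ and threshold $t$ \emph{safe} if $D_v\le t$, and \emph{bad} if $D_v>t+1$. By \eqref{eq:bessel}, $\E_ic_{i,v}(t)$ is at most $1/M$ at safe coordinates and at least $1/2$ at bad ones. We write $a^\bad,p^\bad,o^\bad$ for the restrictions to bad coordinates. Three facts will be used repeatedly.

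\begin{enumerate}
\item[(F1)] Along a feasible direction that increases only $a$, only $o$, or only $y$ (with $w$ changing arbitrarily), every term of $A_i$ and of $E$ is nonincreasing. Along a direction that increases only $p$, every bracket in $A_i$ is nondecreasing, because its derivative in $p_v$ is at least $2\ell p_v-\ell p_v$.
\item[(F2)] Along a direction $u$ supported on the safe coordinates of one of $a,p,o$, the derivative of $\E_iQ_i$ is at most $4\Lambda\sqrt T\|u\|/M\le\eps_0\|u\|$.
\item[(F3)] For a set $S$ of internal nodes, let $u_S$ be the direction equal to $-(p_v,o^v,y_{v,\cdot},w_{v,\cdot})$ for $v\in S$ and zero elsewhere. It is feasible, and $\eps_0\|u_S\|\le\eps_0\sqrt{2\ell+4}\,\|p_S\|\le\|p_S\|$. Along it, $E$, $Q_i$, and $\|\Gamma_i\|$ are nonincreasing. Each bracket in $A_i$ is homogeneous of degree two and at most $(2\ell+2)p_v^2$, so the brackets contribute at most $(4\ell+4)\|p_S\|$ to $\varphi'(x;u_S)$.
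\end{enumerate}

\medskip\noindent\emph{Step 1: bad coordinates carry little weight.}
Apply \eqref{eq:crit} to the directions $-a^\bad$, $-o^\bad$, and $u_S$, where $S$ is the set of nodes with a bad pointer coordinate. Using $\chi'\le4$ on $[0,1]$ and $\|a\|\le2\sqrt T$, we obtain respectively
\begin{align*}
\Lambda\|a^\bad\|^2&\le40\ell\|a^\bad\|^2+3\|a^\bad\|,\\
\Lambda\sqrt T\|o^\bad\|^2&\le(2\sqrt T+2)\|o^\bad\|,\\
\Lambda\sqrt T\|p^\bad\|^2&\le(4\sqrt T+4\ell+5)\|p^\bad\|.
\end{align*}
Hence all three norms are at most $1/20$. A memory coordinate at a leaf is bad exactly when the leaf is invalid, so the second claim of the proposition follows. From now on, suppose for contradiction that $\|a^T\|^2\le1/2$.

\medskip\noindent\emph{Step 2: if $\|a^{k+1}\|=1$, then $p^k=0$.}
Let $S$ be the set of nodes of depth $k$. Along $u_S$, the derivative of $E$ is $-5\ell\|p^k\|$, and that of $-\ip{p+o,a}$ is at most $2\|p^k\|$. So \eqref{eq:crit} and (F3) give $5\ell\|p^k\|\le(4\ell+7)\|p^k\|$. Since $\ell>7$, we get $p^k=0$.

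\medskip\noindent\emph{Step 3: $\|p\|=1$.}
Let $k$ be the largest index with $\|a^k\|^2>1/2$. It exists because $a_{\rm root}=1$, and $k<T$. Let $u$ be the vector $(a-a^\bad)^k$, placed in the pointer coordinates. It is supported on safe coordinates and $\|u\|>1/2$. If $\|p\|<1$, then $u$ is feasible. The term $E$ is constant along $u$, because $\chi(\|a^{k+1}\|^2)=0$. By (F1) and (F2), $\varphi'(x;u)\le-\|u\|^2+\eps_0\|u\|$, which contradicts \eqref{eq:crit}.

\medskip\noindent\emph{Step 4: most of the pointer weight is on aligned nodes.}
The direction $-(y,w)$ is feasible and has norm at most $\sqrt{2\ell+2}$. The derivative of $A_i$ along it is at most $3\ell+2$, and $\|\Gamma_i\|$ is homogeneous of degree one. Thus \eqref{eq:crit} gives $\Lambda\,\E_i\|\Gamma_i\|\le3\ell+3$.

Let $\Gamma$ be the vector with entries $(\alpha_ly_{v,l}(z)-\ip{w_{v,l}(z),\theta_v})_+$, where $v$ ranges over the internal nodes whose pointer coordinate is not bad. Such a node has $D_v\le3T-1$, so by \eqref{eq:bessel} a random sample sees it with probability at least $1-M^{-2}$. Let $\Gamma^{(i)}$ be the restriction of $\Gamma$ to the nodes that $i$ sees. Using $\|\Gamma^{(i)}\|^2\le\|\Gamma\|\|\Gamma^{(i)}\|$ and then \eqref{eq:bessel}, we find
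\[
(1-M^{-2})\|\Gamma\|\le\E_i\|\Gamma^{(i)}\|\le\E_i\|\Gamma_i\|+M^{-9/2}\|w\| .
\]
It follows that $\|\Gamma\|\le4\ell/\Lambda$.

Call $v$ \emph{aligned} if $p_v$ is positive and not bad, and the entries of $\Gamma$ at $v$ have total norm at most $\delta p_v/2$. On the nodes that fail only the last requirement, $p$ has norm at most $2\|\Gamma\|/\delta\le1/20$. By Steps 1 and 3,
\begin{equation}\label{eq:aligned}
\sum_{v\text{ aligned}}p_v^2\ge1-\frac2{400}.
\end{equation}

\medskip\noindent\emph{Step 5: the output is large.}
At an aligned node, number the constraints
\[
\|y_{v,0}\|\le p_v,\quad\dots,\quad\|y_{v,\ell}\|\le p_v,\quad\|o^v\|\le p_v
\]
from $0$ to $\ell+1$. Let $S_j$ be the set of aligned nodes at which the first strict inequality is number $j$. We construct a direction $u$ that changes only the variables of block $j$ at the nodes of $S_j$ and satisfies
\begin{equation}\label{eq:relay}
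\|u\|\le3\|p_{S_j}\|,\qquad\varphi'(x;u)\le-\frac{\delta^2}4\|p_{S_j}\|^2+\eps_0\|u\| .
\end{equation}
Its component at each node will lie in $\cK_j$ if $j\le\ell$, and will be nonnegative if $j=\ell+1$. Since constraint $j$ is strict, $u$ is feasible.

If $j\ge1$ and $v\in S_j$, then $\|y_{v,j-1}\|=p_v$. So Lemma~\ref{lem:cone}(c) supplies an element of $\cK_{j-1}(\theta_v,\alpha_j)$ whose first component $y_v'$ satisfies
\[
0\le y_v'\le y_{v,j-1},\qquad\|y_v'\|\ge\delta p_v/2 .
\]

\emph{Case $j\le\ell$.} For $v\in S_j$ choose $u_v\in\cK_j(\theta_v,\alpha_j)$ as follows. If $j=0$, take $p_v$ times the pair in Lemma~\ref{lem:cone}(a). Then $p_v\ip{\psi_0,y_{v,0}}$ increases at rate at least $p_v^2/2$. If $j\ge1$, use Lemma~\ref{lem:cone}(b) to take a pair with first component $p_v\,y_v'\otimes y_v'/\|y_v'\|^2$. Then the $j$th quotient at $v$ increases at rate
\[
\frac{\ip{y_v',y_{v,j-1}}^2}{\|y_v'\|^2}\ge\|y_v'\|^2\ge\frac{\delta^2p_v^2}4 .
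\]
In both cases $\|u_v\|\le\sqrt2p_v$. The other terms of $A_i$ are nonincreasing by (F1), and $E$ and $Q_i$ are constant. The function $\|\Gamma_i\|$ is sublinear in $(y,w)$, so its derivative along $u$ is at most its value at $u$. Since $u_v\in\cK_j(\theta_v,\alpha_j)$, this value would be zero with $\theta_v$ in place of $g_{i,v}$. By \eqref{eq:bessel}, its mean is at most $M^{-9/2}\|u\|\le\eps_0\|u\|/\Lambda$. This proves \eqref{eq:relay}.

\emph{Case $j=\ell+1$.} Let $y_v''$ be the restriction of $y_v'$ to the strings described in Lemma~\ref{lem:cone}(d) for $\theta=\theta_v$. Then $\|y_v''\|\ge\delta p_v/3$. For each such string $z$, and each $\kappa\in\omega\mathbb Z$ with $|\kappa-\ip{\bar z,\theta_v}|\le2\omega$, the triple $(v,z,\kappa)$ is a node. Give its output coordinate the direction $p_v\,y_v''(z)/\|y_v''\|$. There are at most five values of $\kappa$ for each $z$, so $\|u\|\le\sqrt5\|p_{S_j}\|$.

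If $v$ has depth $k$, then these children have defect at most $3k+2=3(k+1)-1$. So they are safe and (F2) applies. For each $z$, \eqref{eq:bessel} shows that with probability at least $1/2$ a random sample sees $v$ and has $|\kappa_{i,v}(z)-\ip{\bar z,\theta_v}|\le2\omega$. Thus $\E_iB_{i,v}$ increases at rate at least $p_v\|y_v''\|/2\ge\delta^2p_v^2/4$. Together with (F1), this proves \eqref{eq:relay}.

Combining \eqref{eq:relay} with \eqref{eq:crit} gives $\|p_{S_j}\|\le24\eps_0/\delta^2\le600\ell^2\eps_0$. By the choice of $\eps_0$, we have $\sum_{j=0}^{\ell+1}\|p_{S_j}\|^2\le1/100$. At all other aligned nodes $\|o^v\|=p_v$. So \eqref{eq:aligned} yields $\|o\|^2\ge0.98$.

\medskip\noindent\emph{Step 6: the memory can grow.}
Let $u$ be the vector $o-o^\bad$, placed in the memory coordinates. It is supported on safe coordinates, and $\|u\|>1/2$ by Steps 1 and 5. If $u$ is nonzero at depth $k+1$, then $p^k\ne0$, and Step 2 gives $\|a^{k+1}\|<1$. So $u$ is feasible. By (F1) and (F2), $\varphi'(x;u)\le-\|u\|^2+\eps_0\|u\|$. This contradicts \eqref{eq:crit} and proves the proposition.\qed

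\subsection{Proof of the lower bound in Theorem~\ref{thm:lower}}

\emph{The normalized problem.} Consider an estimator that receives $n<Tm/12800$ of the losses $\varphi_i$. Given its output, draw a leaf with probability proportional to the square of its memory coordinate, or take any leaf if these all vanish. Suppose that the output is within distance $1/10$ of a point satisfying \eqref{eq:crit}. By Proposition~\ref{prop:crit}, its memory has norm at least $1/2$ on the valid leaves and at most $3/20$ on the invalid leaves. The drawn leaf is then valid with probability at least $1/2$.

Now condition on the sampled indices and on all auxiliary randomness, which are independent of the bases. By Lemma~\ref{lem:reg}, the leaf is a function of the views, so Lemma~\ref{lem:leaf} applies. Averaging over the bases, we conclude that for some fixed choice of them,
\begin{equation}\label{eq:fail}
\mathbb P\big(\text{the output is within }1/10\text{ of a point satisfying \eqref{eq:crit}}\big)\le4M^{-3}.
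\end{equation}

\medskip\noindent\emph{Rescaling.} For a small absolute constant $c>0$, set
\[
M:=\Big\lceil\frac{L^2}{\eps^2}\Big\rceil,\qquad m:=\frac{c\sigma^2}{\eps^2\ell^9},\qquad T:=\Big\lfloor\frac{c\rho_*\Delta}{\eps^2\ell^9}\Big\rfloor,\qquad s:=\frac{8C_0\ell\eps}{\eps_0\rho_*}.
\]
Then $\ell=\Theta(\log(L/\eps))$. If $C$ is large enough in terms of $c$, the hypotheses of the theorem ensure that $M$ is large, that $m,T\in[1,M]$, that $n<Tm/12800$, and that $4M^{-3}\le\eps/L$. Consider the losses
\[
f(x,i):=\frac{2\eps s}{\eps_0}\,\varphi_i(x/s)\qquad\text{on the convex set }s\cX,
\]
with initial point $sx_0$. By Lemma~\ref{lem:reg}, they are $(\rho_*/4)$-weakly convex. Their Lipschitz constant is $O(\eps\ell^{9/2}\sqrt{m+T})$, their variance is $O(\eps^2\ell^9m)$, and the gap is $O(\eps^2\ell^7T/\rho_*)$. The set $s\cX$ has radius $O(\eps\ell^4\sqrt T/\rho_*)$. Since $\sigma^2$ and $\rho_*\Delta$ are at most $L^2$, a small enough $c$ makes these four quantities at most $L/16$, $\sigma^2$, $\Delta$, and $L/(4\rho_*)$, respectively.

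If $f'(x;u)\ge-2\eps\|u\|$ for all feasible directions $u$ at $x\in s\cX$, then $x/s$ satisfies \eqref{eq:crit}. This applies in particular to $\eps$-critical points. Also $\eps/\rho_*\le s/10$. So \eqref{eq:fail} proves the theorem when $\rho\ge\rho_*/4$.

\medskip\noindent\emph{Moving the curvature into the set.} Suppose that $\rho<\rho_*/4$, so that $\rho_*<4L/(3R)$. Define
\[
\cX':=\Big\{(x,t):x\in s\cX,\ t=-\frac{\rho_*}{4L}\|x\|^2\Big\},\qquad F((x,t),i):=f(x,i)+\frac{\rho_*}8\|x\|^2+\frac L2t .
\]
These losses are convex and $L$-Lipschitz near $\cX'$. They have the same variance as before, and they equal $f(x,i)$ on $\cX'$. For $(x,t),(x',t')\in\cX'$, the vector
\[
\Big(x'-x,\ -\frac{\rho_*}{2L}\ip{x,x'-x}\Big)
\]
is tangent to $\cX'$ at $(x,t)$. Its distance to $(x'-x,t'-t)$ is $\frac{\rho_*}{4L}\|x'-x\|^2\le\frac1{2R}\|x'-x\|^2$. By Lemma~\ref{lem:basic}, $\cX'$ is $R$-proximally smooth, so the lifted problem belongs to the class.

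The lift from $s\cX$ to $\cX'$ is $2$-Lipschitz. Hence every $\eps$-critical point $(x,t)$ of the lifted problem satisfies $f'(x;u)\ge-2\eps\|u\|$ for all feasible directions $u$ at $x$. Dropping the last coordinate turns an estimator for the lifted problem into one for the rescaled problem, and it does not increase distances. So \eqref{eq:fail} again completes the proof.\qed

\begin{remark}[Unconstrained problems]
When $\sigma=L$ and $R=\infty$, the lower bound holds with the whole space as the constraint set. To see this, note that $h_i:=f(\cdot,i)+\frac{\rho}8\|\cdot\|^2$ is convex and $(L/8)$-Lipschitz on $s\cX$. Define
\[
\tilde h_i(x):=\min_{x'\in s\cX}\Big\{h_i(x')+\frac L2\|x-x'\|\Big\},\qquad q(x):=\min_{x'}\Big\{\frac\rho8\|x'\|^2+\frac L8\|x-x'\|\Big\}.
\]
The Huber function $q$ is $(L/8)$-Lipschitz, has a $(\rho/4)$-Lipschitz gradient, and equals $\frac\rho8\|\cdot\|^2$ on $s\cX$. So the losses $\tilde h_i-q$ are globally $L$-Lipschitz and $\rho$-weakly convex, and they agree with $f(\cdot,i)$ on $s\cX$. If $x\notin s\cX$ has projection $\bar x$, then $\tilde h_i(x)\ge h_i(\bar x)+\frac{3L}8\|x-\bar x\|$. By convexity of $\tilde h_i$, the mean loss has slope at most $-L/4$ from $x$ towards $\bar x$. Thus the infimum is unchanged and all $\eps$-critical points lie in $s\cX$, where the preceding proof applies.
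\end{remark}

\section*{Conclusion}

We showed that the stochastic error of the retracted model-based algorithm depends on the variance and bias of its models, and that a single pass of the stochastic proximal point method uses a nearly optimal number of samples among all estimators. Three questions remain open. The two bounds differ by a factor $\log^{18}(L/\eps)$, whose exponent we have not optimized, and we do not know whether reusing samples can save a logarithm. Linear dependence on $\Delta$ is proved only for $\Delta\le L^2/\rho_*$. Finally, the dimension of our instance is exponential in a power of $L/\eps$, and it would be interesting to find the smallest dimension in which $\eps^{-4}$ samples are needed.

\end{document}
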